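\documentclass[hidelinks]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}

\title{Counting cycle sets via sumsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The lengths of the cycles in a graph form its cycle set. Improving on a result of Verstra\"ete, Nenadov proved that graphs on $n$ vertices have at most $2^{n-\Omega(\sqrt{n}/\log^{3/2} n)}$ distinct cycle sets. We give a short, elementary proof of this theorem, with the slightly stronger bound $2^{n-\Omega(\sqrt{n/\log n})}$. The main observation is that if some cycle has more than $10k^2$ chords, then the cycle set contains a sumset $A+B$ with $|A|=|B|=k$.
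\end{abstract}

\section{Introduction}

For a graph $G$, let $\cS(G)$ denote its \emph{cycle set}, the set of lengths of its cycles. Much is known about this set when $G$ is Hamiltonian. If such a graph has $n$ vertices and more than $n^2/4$ edges, then $\cS(G)=\{3,\ldots,n\}$ by a theorem of Bondy \cite{bondy}. If it has $n+p$ edges, then $|\cS(G)|\ge(1-o(1))\sqrt{p}$ by a theorem of Milans, Pfender, Rautenbach, Regen, and West \cite{milans}. For minimum degree at least $3$, Buci\'c, Gishboliner, and Sudakov \cite{bucic} found $n^{1-o(1)}$ cycle lengths, and recent preprints of Chen, Hao, and Shan \cite{chen} and of Li, Yu, and Zhou \cite{li} raise this to $\Omega(n)$.

Erd\H{o}s and Faudree asked how many sets can occur as the cycle set of an $n$-vertex graph. Verstra\"ete \cite{verstraete} confirmed the conjectured answer $o(2^n)$ with the bound $2^{n-n^{1/10}}$, and Nenadov \cite{nenadov} lowered this to $2^{n-\Omega(\sqrt{n}/\log^{3/2}n)}$. We give a simpler proof of Nenadov's theorem, which also gains a factor of $\log n$ in the second term of the exponent.

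\begin{theorem}\label{thm:main}
Graphs on $n$ vertices have at most $2^{n-\Omega(\sqrt{n/\log n})}$ distinct cycle sets.
\end{theorem}

We keep the outline introduced in \cite{verstraete} and followed in \cite{nenadov}. Graphs without a long cycle have few cycle sets, and graphs with a long cycle and few other edges are themselves few. The work lies in showing that the cycle set of every remaining graph contains a rare pattern. In \cite{nenadov} this takes a greedy fingerprint lemma and two container lemmata. The second of these splits into four cases, according to how disjoint, parallel and crossing chords are arranged, and loses a logarithm by restricting to chords of similar length.

We show that a single pattern, a sumset, serves for all of these graphs. The counting then no longer involves graphs, and takes a few lines (Section \ref{sec:sumsets}). To find the sumset, we grow an arc of the cycle for as long as its ends are joined by paths of fewer than $k$ lengths. If the remaining arc offers $k$ lengths, we are done. If not, each arc contains few chords, so most chords run between the two arcs, and a monotone sequence of them gives the sumset (Section \ref{sec:chords}). The only result we use without proof is the Erd\H{o}s--Szekeres theorem on monotone subsequences.

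Theorem \ref{thm:main} remains far from the lower bound $2^{n/2}$, for even $n$, given by a construction of Faudree (see \cite{nenadov}).

\section{Definitions}

Graphs are simple, logarithms are to base $2$, and $[n]=\{1,\ldots,n\}$. The length of a path or a cycle is its number of edges.

\begin{itemize}
\item A \emph{$k$-sumset} is a set of the form $A+B=\{a+b \colon a\in A,\ b\in B\}$, where $A,B\subseteq\mathbb{Z}$ and $|A|=|B|=k$.

\item A \emph{chord} of a path or a cycle $H$ in a graph $G$ is an edge in $E(G)\setminus E(H)$ with both ends on $H$.

\item Let $(1,2,\ldots,m)$ be a path in $G$. The \emph{span} of a chord $\{a,b\}$ is $|b-a|$. For $1\le x\le y\le m$, we write $L(x,y)$ for the set of lengths of the paths from $x$ to $y$ in the induced subgraph $G[\{x,\ldots,y\}]$. In particular, $L(x,x)=\{0\}$.
\end{itemize}

\section{The Sumset lemma}\label{sec:sumsets}

There are too many $k$-sumsets for a union bound, so we first thin out both summands to size at most $\sqrt{k}$. The idea of a fingerprint of square-root size comes from \cite{nenadov}. Much sharper results on sumsets of subsets of this size are due to Bollob\'as, Leader, and Tiba \cite{blt}.

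\begin{lemma}\label{lemma:sumset}
Let $k=t^2$, where $t$ is a positive integer. There is a family $\cF$ of at most $n^{2t}$ subsets of $[n]$, each of size at least $k/2$, such that every $k$-sumset in $[n]$ contains a member of $\cF$.
\end{lemma}

\begin{proof}
Let $A+B\subseteq[n]$ be a $k$-sumset. Translating $A$ and $B$ in opposite directions, we may assume that $\min A=0$. Then $A\subseteq\{0,\ldots,n-1\}$ and $B\subseteq[n]$.

Choose $a_1,\ldots,a_t\in A$ and $b_1,\ldots,b_t\in B$ independently and uniformly at random. Any two of the $k$ sums $a_i+b_j$ coincide with probability at most $1/k$, since one of them involves a variable which the other does not. Hence for some choice at most $\binom{k}{2}/k<k/2$ pairs of sums coincide, and then the subset $\{a_i+b_j \colon i,j\in[t]\}$ of $A+B$ has at least $k/2$ elements. Put this subset into $\cF$. Each member of $\cF$ is determined by a sequence $(a_1,\ldots,a_t,b_1,\ldots,b_t)$, so $|\cF|\le n^{2t}$.
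\end{proof}

\section{Chord lemmata}\label{sec:chords}

We now show that a graph whose cycle set contains no $k$-sumset has few edges around each of its cycles. We need a known fact about paths. Up to the constant, it follows from a lemma of Faudree, Flandrin, Jacobson, Lehel, and Schelp \cite[Lemma 3]{faudree} on chords of equal span (see also \cite{chen,milans}). We include a proof.

\begin{lemma}\label{lemma:path}
If $P=(1,2,\ldots,m)$ is a path in a graph and $|L(1,m)|\le k$, then $P$ has at most $3k^2$ chords.
\end{lemma}

\begin{proof}
Say that a path from $1$ to $m$, made of edges and chords of $P$, \emph{saves} $s$ if it has $s$ fewer edges than $P$. At most $k$ different savings occur. Using a single chord of span $d$ saves $d-1$, so the chords have at most $k$ different spans. It remains to show that at most $3k$ chords have a given span $d\ge2$.

Walk from $1$ to $m$, jumping from the current vertex $u$ to $u+d$ whenever $\{u,u+d\}$ is a chord, and stepping to $u+1$ otherwise. Let the jumps start at $u_0<\dots<u_{q-1}$. Making only the first $j$ jumps saves $j(d-1)$, so $q\le k$.

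Every other chord of span $d$ starts at a vertex which the walk skipped, that is, at some $u_i+h$ with $1\le h\le d-1$. Given such a chord, follow the walk as far as $u_i+d$, go back along $P$ to $u_i+h$, take the chord to $u_i+h+d$, and continue along $P$ to $m$. Between $u_i$ and $u_i+h+d$ this path has $d-h+2$ edges instead of $d+h$, so in total it saves
$$
    s=i(d-1)+2(h-1).
$$
As $0\le 2(h-1)<2(d-1)$, each value of $s$ allows at most two values of $i$, and $s$ and $i$ together determine $h$. Thus there are at most $2k$ such chords.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{lemma:cycle}
Let $k\ge2$, let $C$ be a cycle in a graph $G$, and suppose that $\cS(G)$ contains no $k$-sumset. Then every vertex outside $C$ has fewer than $2k$ neighbours on $C$, and $C$ has at most $10k^2$ chords.
\end{lemma}

\begin{proof}
Label the vertices so that $C=(1,2,\ldots,m,1)$. There are no integers $w_1<\dots<w_{2k}$ with
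\begin{equation}\label{eq:differences}
    w_j-w_i+2\in\cS(G)\qquad\text{for all } i<j,
\end{equation}
as otherwise $\cS(G)$ would contain the $k$-sumset $\{2-w_i \colon i\le k\}+\{w_j \colon j>k\}$. If a vertex outside $C$ had $2k$ neighbours on $C$, their labels would satisfy \eqref{eq:differences}. This proves the first claim.

For the second, let $x<m$ be the largest index with $|L(1,x)|<k$, which exists as $|L(1,1)|=1$. Then $|L(x+1,m)|<k$ as well. This is clear if $x+1=m$. Otherwise $|L(1,x+1)|\ge k$ by the choice of $x$, and it suffices to note that
$$
    L(1,x+1)+L(x+1,m)+1\subseteq\cS(G),
$$
since we can join two paths at $x+1$ and close the cycle with the edge $\{m,1\}$. By Lemma \ref{lemma:path}, each of the paths $(1,\ldots,x)$ and $(x+1,\ldots,m)$ has at most $3k^2$ chords.

All other chords of $C$ have the form $\{a,b\}$ with $a\le x<b$. Suppose there are more than $4k^2$ of them, and list them in non-decreasing order of $a$. By the Erd\H{o}s--Szekeres theorem \cite{es}, a sequence of more than $(r-1)^2$ numbers has a weakly monotone subsequence of length $r$. So there are $2k$ distinct chords $\{a_i,b_i\}$ in the list such that $a_1\le\dots\le a_{2k}$ and $b_1,\ldots,b_{2k}$ is weakly monotone. Set $w_i=a_i+b_i$ if the latter sequence is non-decreasing, and $w_i=a_i-b_i$ otherwise. As the chords are distinct, $w_1<\dots<w_{2k}$. For $i<j$, the $i$th and $j$th chords, together with the segment of $(1,\ldots,x)$ between $a_i$ and $a_j$ and the segment of $(x+1,\ldots,m)$ between $b_i$ and $b_j$, form a cycle of length
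$$
    (a_j-a_i)+|b_j-b_i|+2=w_j-w_i+2.
$$
Thus \eqref{eq:differences} holds, a contradiction. Altogether, $C$ has at most $3k^2+3k^2+4k^2$ chords.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $n$ be large, and let $k$ be the largest perfect square not exceeding $\frac16\sqrt{n/\log n}$. Then $k=\Theta(\sqrt{n/\log n})$. We cover the $n$-vertex graphs by three families:
\begin{align*}
    \cG_1&=\{G \colon \cS(G)\subseteq[n-k]\},\\
    \cG_2&=\{G \colon \cS(G)\text{ contains a $k$-sumset}\},\\
    \cG_3&=\{G \colon G\notin\cG_1\cup\cG_2\}.
\end{align*}

\begin{itemize}
\item The graphs in $\cG_1$ have at most $2^{n-k}$ cycle sets.

\item The cycle set of a graph in $\cG_2$ contains a member of the family $\cF$ from Lemma \ref{lemma:sumset}. The number of such sets is at most
$$
    n^{2\sqrt{k}}\,2^{n-k/2}=2^{n-(1/2-o(1))k}.
$$

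\item A graph in $\cG_3$ has a cycle $C$ which misses fewer than $k$ vertices. By Lemma \ref{lemma:cycle}, $C$ has at most $10k^2$ chords, and at most $2k^2$ edges have exactly one end on $C$. At most $k^2$ edges have no end on $C$. Up to isomorphism, the graph therefore has vertex set $[n]$ and consists of a cycle $(1,2,\ldots,m,1)$, for some $m\le n$, and at most $13k^2$ further edges. The number of such graphs, and hence of their cycle sets, is at most
$$
    n\cdot(n^2)^{13k^2}=n\,2^{26k^2\log n}\le n\,2^{3n/4}.
$$
\end{itemize}
The three bounds add up to $2^{n-\Omega(k)}$.
\end{proof}

\section{Concluding remarks}

For $p\ge\log^9 n$, the main container lemma of \cite{nenadov} provides a family $\cF$ with $\sum_{T\in\cF}2^{-|T|}\le2^{-\Omega(\sqrt{p}/\log n)}$ such that the cycle set of every Hamiltonian graph with $n$ vertices and at least $n+p$ edges contains a member of $\cF$. Nenadov raises the problem of reaching the optimal bound $2^{-\Omega(\sqrt{p})}$. Our lemmata achieve this for large $n$ and $p\ge\log^5n$. Indeed, let $k$ be the largest perfect square with $10k^2<p$. By Lemma \ref{lemma:cycle}, each of these cycle sets contains a $k$-sumset, so we may use the family from Lemma \ref{lemma:sumset}, for which
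$$
    \sum_{T\in\cF}2^{-|T|}\le n^{2\sqrt{k}}\,2^{-k/2}=2^{-\Omega(\sqrt{p})}.
$$

The factor $\sqrt{\log n}$ left in Theorem \ref{thm:main} comes only from spending $2\log n$ bits on each additional edge of a graph in $\cG_3$. To remove it, it would be enough to describe these graphs, up to isomorphism, with $O(k^2+k\log n)$ bits for every $k$. One could then take $k$ to be a small constant multiple of $\sqrt{n}$.

\end{document}
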